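\documentclass[aps,prb,onecolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Node-to-node junctions of unconventional superconductors
at arbitrary transparency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The low-voltage theory of junctions between aligned d-wave superconductors
is carried from the tunnel limit to all orders in the transparency $D$.
At zero temperature the dc current and the rate of quasi-particle emission
are quadratic in the voltage for every $D<1$. We sum all multiple Andreev
reflections and obtain the rate in closed form, in terms of complete elliptic
integrals. The same function fixes the $\omega^2\ln\omega$ term in the action
of a winding phase. The coefficient of the current has a non-analytic first
correction, proportional to $D^2\ln^2D$, and diverges as $(1-D)^{-2}$ in the
ballistic limit.
\end{abstract}
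\pacs{74.50.+r, 74.45.+c, 74.20.Rp}
\maketitle

The $d_{x^2-y^2}$ symmetry of the cuprate order parameter is by now well
established \cite{tk}, and twisted interfaces and proposals for qubits have
renewed the interest in cuprate junctions \cite{twist}. The gap nodes make such
junctions dissipative even at zero temperature. Bruder, van Otterlo, and
Zimanyi \cite{boz} showed that for a smooth barrier and aligned nodes the
quasi-particle current is proportional to $V^2$, and that the effective action
contains a super-ohmic term $\omega^2\ln\omega$. Barash, Galaktionov, and
Zaikin \cite{bgz} found the quadratic law in a microscopic treatment. These
results, like their later applications to phase dynamics \cite{mqt}, are of
first order in the transparency $D$. At finite $D$ charge is also carried by
multiple Andreev reflections (MAR). For a single channel their theory is well
developed \cite{bsw,ab,ladder}, including the counting statistics \cite{cb,jsi}
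and the regime of voltages far below the gap \cite{ab,bratus,kz}. For d-wave
junctions the sum over channels has been evaluated numerically
\cite{numerics,cf}. Lowering the voltage does not remove the difficulty.
Channels close enough to a node always have a gap of order $eV$, so that MAR of
all orders contribute to the $V^2$ term. To our knowledge this contribution has
not been summed before.

Here we carry out the summation for the orientation $\phi_L=\phi_R=0$ of
Ref.~\cite{boz}. Two identical clean layered superconductors, with a crystal
axis normal to a specular barrier, are held at zero temperature and at a
constant voltage $V>0$. The order parameter is taken constant up to the barrier,
which is self-consistent for a point contact or a small transparency
\cite{bgz,cf}. A channel with angle of incidence $\theta$ then behaves as an
s-wave channel with the gap $\Delta_0|\cos2\theta|$. Its transparency $D(\theta)$
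is assumed to be even, smooth, and at most $D_1<1$. A cylindrical Fermi surface
with ${\cal N}$ channels has $({\cal N}/2)\cos\theta\,d\theta$ of them in
$d\theta$, so near the nodes there are $\rho={\cal N}/(\sqrt2\Delta_0)$ channels
per unit interval of the gap. In the results $D$ is the transparency at the
nodes, and $R=1-D$.

Along with the dc current $I$ we study the emission rate $\Gamma$. It is defined
by the probability $e^{-\Gamma\tau}$ that no quasi-particle is created during a
long time $\tau$. In the tunnel limit $I=e\Gamma$. We will show that, for
$eV/\Delta_0\to0$,
\begin{equation}
 \Gamma=\frac{2\rho}{h}\,{\cal A}(D)\,(eV)^2,\qquad
 I=\frac{2e\rho}{h}\,{\cal B}(D)\,(eV)^2 ,
 \label{law}
\end{equation}
where, for every $0<D<1$,
\begin{equation}
 {\cal A}(D)=\frac{\pi}{12}\left[\frac{2{\bf E}}{1-D}-3{\bf K}
 +\frac{2({\bf K}-{\bf E})}{D}\right].
 \label{main}
\end{equation}
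Here ${\bf K}$ and ${\bf E}$ are the complete elliptic integrals of modulus
$\sqrt D$. The coefficient of the current is finite for all $D<1$, and
\begin{equation}
 {\cal B}=\frac{3\pi^2}{64}D-\frac{D^2}{32}\ln^2D+O(D^2\ln D)\quad(D\to0),
 \qquad
 {\cal B}\simeq\frac{2}{\pi^2R^2}\quad(D\to1).
 \label{curr}
\end{equation}
The term linear in $D$ is the tunnel law of Refs.~\cite{boz,bgz}. We obtain
Eq.~(\ref{main}) as a trace formula, of the kind used in soliton theory
\cite{zf}, with the gap in the role of the spectral parameter. Such formulas
generally contain extra terms from complex zeros of a scattering amplitude.
The central step is to prove that the MAR problem has no such zeros.

We describe MAR as transport in energy space \cite{ladder} and measure energies
in units of $eV$. A quasi-particle in a channel with gap $\Delta$ moves on a
ladder of energies $E_n=E+n$, with $0<E<1$ and $n$ an integer. At each rung it is
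Andreev reflected or escapes into an electrode. Between two rungs it meets the
barrier. We write $s=\sqrt D$, $r=\sqrt R$, $\sigma=r/s=\sinh\beta$,
$X_*=r/(1+s)=\tanh(\beta/2)$, and
\begin{equation}
 g(E)=\frac{E}{\sqrt{E^2-\Delta^2}},\qquad q(E)=\frac{1-g}{1+g},
\end{equation}
with the retarded branch of the root. The square of the Andreev amplitude is
$-q$. Let $X(E)=\tanh[y(E)/2]$ be the reflection amplitude of the ladder from
the rung $E$ upwards, seen from the middle of the barrier just below that rung.
Each half of a barrier shifts $y$ by $\beta$. A rung multiplies the amplitude by
$q$, where the extra sign accounts for the opposite directions in which
electrons and holes cross the barrier. Thus $\tanh\{[y(E)-\beta]/2\}=q\zeta$
with $\zeta=\tanh\{[y(E+1)+\beta]/2\}$, or equivalently
\begin{equation}
 X(E)=\frac{r+[1-sg(E)]X(E+1)}{2Z(E)},\qquad
 Z(E)=\frac{1+sg(E)+rX(E+1)}{2}.
 \label{rec}
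\end{equation}
Since $|q|\le1$ and $q\to0$ at large $E$, this continued fraction converges to a
limit with $|X|<1$ that does not depend on the starting value. At large $E$ one
has $X\to X_*$ and $Z\to1$.

A prime will denote the value of a function at $1-E$, and a bar the complex
conjugate. By reflection symmetry, the lower half of the ladder has the
reflection amplitude $-\bar X'$. The probability ${\cal T}$ of crossing from
negative to positive energies, and its complement $P_0$, are therefore
\begin{equation}
 {\cal T}=\frac{(1-|X|^2)(1-|X'|^2)}{|1+X\bar X'|^2},\qquad
 P_0=1-{\cal T}=\frac{|X+X'|^2}{|1+X\bar X'|^2}.
 \label{prob}
\end{equation}
The counting statistics at zero temperature is known \cite{cb,jsi}. Its cumulant
generating function is $(2eV\tau/h)\int_0^1dE\,\ln\sum_{n\ge0}P_ne^{in\chi}$,
where $P_n$ with $n\ge1$ is the probability of a crossing in which entry and
exit are $n$ rungs apart. Such a crossing transfers the charge $ne$. A channel
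thus contributes $(2eV/h)L$ to $\Gamma$ and $(2e^2V/h){\cal I}$ to $I$, with
\begin{equation}
 L(\Delta)=-\int_0^1dE\,\ln P_0,\qquad
 {\cal I}(\Delta)=\int_0^1dE\,\langle n\rangle\,{\cal T},
\end{equation}
where $\langle n\rangle$ is the mean of $n$ given that a crossing occurs.
A rung passes on the fraction $|q|(1-|\zeta|^2)/(1-|q\zeta|^2)\le|q|$ of the net
flux that reaches it. Each half of the ladder therefore adds at most
$\sum_{n\ge0}|q(E+n)|$ or $\sum_{n\ge0}|q(1-E+n)|$ to $\langle n\rangle-1$.
Since $|q|$ is non-increasing and $\int_0^\infty|q|\,dE=4\Delta/3$,
\begin{equation}
 \langle n\rangle\le3+8\Delta/3 .
 \label{nbound}
\end{equation}

The property of the ladder on which everything else rests is
\begin{equation}
 {\rm Im}\,X(E)>0\qquad\mbox{for}\quad 0<E<\min(1,\Delta).
 \label{pos}
\end{equation}
For $E>\Delta$ the amplitude is real. To prove (\ref{pos}), let $m\ge1$ be the
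number of rungs with $0<E_n<\Delta$, and write $X_n=X(E_n)$, $y_n=y(E_n)$.
We may leave out the discrete values of $\Delta$ that coincide with a rung.

Above the gap, $n\ge m$, we have $-1<q<0$. Then $y_n$ is a real decreasing
function of $y_{n+1}$, with a slope of modulus less than one. The fixed point of
this map is $\mu_n=\mu(E_n)$, where
$\mu(E)={\rm arsinh}(\sigma\sqrt{1-\Delta^2/E^2})$ is increasing and concave,
and $\mu(\Delta)=0$. If $\mu_n\le y_{n+1}\le\mu_{n+1}$, it follows that
$2\mu_n-\mu_{n+1}\le y_n\le\mu_n$. For $n>m$ the lower bound is at least
$\mu_{n-1}$, by concavity, so the hypothesis reproduces itself. We are free to
start the iteration within these bounds, and arrive at
\begin{equation}
 |y_m|\le\max(\mu_m,\,\mu_{m+1}-\mu_m)\le\mu(\Delta+1)<\beta .
 \label{edge}
\end{equation}

Inside the gap we put $E_n=\Delta\sin\gamma_n$ and $t_n=\tan\gamma_n$, so that
$g=-it_n$. We use the coordinates
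\[
 (C,Y,H)=\frac{(1+|X|^2,\;2\,{\rm Re}X,\;2\,{\rm Im}X)}{1-|X|^2},
 \qquad C^2-Y^2-H^2=1 .
\]
With $\ell_n=rC_{n+1}+Y_{n+1}-st_nH_{n+1}$, Eq.~(\ref{rec}) gives
\begin{equation}
 C_n-C_{n+1}=\frac{2\sigma}{s}\,\ell_n\cos^2\gamma_n,\qquad
 \sigma(H_n-H_{n+1})=t_n(C_n-C_{n+1}).
 \label{step}
\end{equation}
The initial point is $(C_m,Y_m,H_m)=(\cosh y_m,\sinh y_m,0)$. Because
$|y_m|<\beta$, we have $\ell_{m-1}>0$ and hence $C_{m-1}>C_m$. Furthermore
$C_n+C_{n+1}$ is a linear form in $(C_{n+1},Y_{n+1},H_{n+1})$. The minimum of
$\alpha_0C+\alpha_1Y+\alpha_2H$ on the hyperboloid is
$(\alpha_0^2-\alpha_1^2-\alpha_2^2)^{1/2}$, which yields
\begin{equation}
 C_n+C_{n+1}\ge2\sqrt{1+\sigma^2\cos^2\gamma_n}\,.
 \label{pair}
\end{equation}
For $n\le m-2$ we have $\sin\gamma_n<(\Delta-1)/\Delta<\Delta/(\Delta+1)$.
By (\ref{edge}) the right side of (\ref{pair}) then exceeds $2C_m$. It follows
that all the sums
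\[
 S_j=\sum_{n=j}^{m-1}(C_n-C_m),\qquad 0\le j\le m-1,
\]
are positive. Indeed, group the terms in pairs starting from $n=j$. A term that
is left over has $n=m-1$ and is positive as well.

We now sum the second equation in (\ref{step}) by parts twice, in the spirit of
the Kusmin--Landau estimate for exponential sums \cite{kl}. With
$w_n=t_n-t_{n-1}$ and the convention $t_{-1}=w_{-1}=0$,
\begin{equation}
 \sigma H_0=\sum_{n=0}^{m-1}w_n(C_n-C_m)=\sum_{j=0}^{m-1}(w_j-w_{j-1})S_j .
 \label{abel}
\end{equation}
The function $E/\sqrt{\Delta^2-E^2}$ is increasing and strictly convex, and it
vanishes at $E=0$. Since $E_0<1$, we have $0<w_0<w_1<\dots$. Every term on the
right of (\ref{abel}) is positive, which proves (\ref{pos}).

Equation (\ref{abel}) also shows that channels far from the nodes drop out.
Their exponential suppression is familiar \cite{bratus}, but we need a bound
that is uniform in $D\le D_1$. Inside the gap, write $X_n=a_n/b_n$ with
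$|b_n|^2-|a_n|^2=1$, so that $|a_n|^2=(C_n-1)/2$. Phases can be chosen such that
\[
 \begin{pmatrix}a_n\\ b_n\end{pmatrix}=\frac{\cos\gamma_n}{s}
 \begin{pmatrix}1+ist_n&r\\ r&1-ist_n\end{pmatrix}
 \begin{pmatrix}a_{n+1}\\ b_{n+1}\end{pmatrix},
 \qquad\mbox{whence}\qquad
 \frac{a_{n+1}}{\cos\gamma_n}+\frac{a_{n-1}}{\cos\gamma_{n-1}}
 =\Big(\frac2s-iw_n\Big)a_n .
\]
For $E_n\le r\Delta/2$ this implies $|a_{n+1}|+|a_{n-1}|\ge2|a_n|\cosh\lambda$,
with $\cosh\lambda=[(1-R/4)/D]^{1/2}\ge D^{-3/8}$. In this range, therefore,
$\max(|a_{j-l}|,|a_{j+l}|)\ge|a_j|\cosh\lambda l$. By (\ref{pair}), one of the two
middle sites of the range has $C_j\ge(1+3\sigma^2/4)^{1/2}$. Taking
$l=r\Delta/4-O(1)$, we find a site $1\le n<m$ with
$C_n\ge{\rm const}\times\sigma e^{2\lambda l}$. On the other hand
$mC_m\le(\Delta+1)/s$, and (\ref{abel}) gives
$\sigma H_0\ge w_1\min(S_0,S_1)$ with $w_1\ge1/\Delta$. So $H_0$ grows
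exponentially with $\Delta\ln(1/D)$. Finally, Eqs.~(\ref{prob}) and (\ref{pos})
give $2/{\cal T}=1+C_0C_0'+Y_0Y_0'+H_0H_0'\ge H_0$. Hence there are positive
constants $c$ and $\Delta_1$, depending only on $D_1$, such that
\begin{equation}
 {\cal T}\le D^{\,c\Delta}\qquad\mbox{for}\quad\Delta\ge\Delta_1 .
 \label{decay}
\end{equation}
By (\ref{nbound}) and (\ref{decay}), only channels within an angle of order
$eV/\Delta_0$ of a node contribute at low voltage. For these, the transparency
and the density of channels take their nodal values. This establishes
(\ref{law}), with
\begin{equation}
 {\cal A}=\int_0^\infty L(\Delta)\,d\Delta,\qquad
 {\cal B}=\int_0^\infty{\cal I}(\Delta)\,d\Delta .
\end{equation}

To evaluate ${\cal A}$ we first remove the denominator of $P_0$. For real
$\Delta$, continue $E$ into the upper half plane, where ${\rm Re}\,g>0$ and
$|X|<1$. Put $\Pi(E)=\prod_{n\ge0}Z(E+n)$, denote by $\tilde F(E)$ the complex
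conjugate of $F(1-\bar E)$, and let
\[
 Q(E)=\Pi(E)\,\tilde\Pi(E)\,[1+X(E)\tilde X(E)] .
\]
By (\ref{rec}), both $Z(E-1)[1+X(E-1)\tilde X(E-1)]$ and
$\tilde Z(E)[1+X(E)\tilde X(E)]$ are equal to
\[
 \tfrac12\left\{1+sg+rX(E)+r\tilde X(E-1)+(1-sg)X(E)\tilde X(E-1)\right\},
 \qquad g=g(E-1).
\]
Thus $Q$ has period one. Each of its factors has a positive real part, and
$Q\to1+X_*^2$ as ${\rm Im}\,E\to\infty$. The mean of $\ln Q$ over a period is
therefore $\ln(1+X_*^2)$. This remains true on the real axis, where the only
singularities of $\ln Q$ are logarithms at the gap edges. We obtain
\begin{equation}
 \int_0^1dE\,\ln|1+X\bar X'|=\ln(1+X_*^2)-2\int_0^\infty dE\,\ln|Z| .
 \label{ret}
\end{equation}

Next we keep $E$ real and continue in the gap. We set $g=E/\sqrt{E^2+z^2}$ with
${\rm Re}\,z>0$, the physical values being $z=i\Delta+0$. Again ${\rm Re}\,g>0$
for $E>0$, so $X$ is analytic in $z$ and $|X|<1$. On the positive real axis $X$
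is positive. By (\ref{pos}) and the maximum principle, ${\rm Im}\,X>0$ throughout
the first quadrant when $0<E<1$, and by conjugation ${\rm Im}\,X<0$ in the
fourth. Consequently $X+X'$ has no zeros for ${\rm Re}\,z>0$, and its argument
stays between $-\pi$ and $\pi$. The function
\begin{equation}
 \Phi(z)=\int_0^1dE\,\ln\frac{X+X'}{1+X_*^2}+2\int_0^\infty dE\,\ln Z
 \label{phi}
\end{equation}
is then analytic in the right half plane. By (\ref{prob}) and (\ref{ret}), its
boundary value obeys $2\,{\rm Re}\,\Phi(i\Delta+0)=-L(\Delta)$.

The logarithm in the first term of (\ref{phi}) has a bounded imaginary part.
Its real part is therefore the Poisson integral of its boundary values
\cite{koosis}, and since it is bounded above, the integrations can be
interchanged. In the second term, $|\ln Z|\le{\rm const}+\ln(1+|g|)$, and
$\ln Z=O(|z|^2/E^2)$ for $E>2|z|$. This term is thus $O(|z|)$ and continuous up to
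the imaginary axis, where its real part is at least $-\ln2$ by (\ref{ret}).
By the Phragm\'en--Lindel\"of principle, its real part becomes positive when a
constant and a multiple of ${\rm Re}\,z$ are added. It is then a Poisson integral
plus a multiple of ${\rm Re}\,z$ \cite{koosis}. For real $z=x>0$ we have shown
that
\begin{equation}
 \Phi(x)=\kappa_0x-\frac1\pi\int_0^\infty d\Delta\,
 \frac{x\,L(\Delta)}{x^2+\Delta^2},
\end{equation}
with a constant $\kappa_0$. Comparison with the expansion
$\Phi=\kappa_0x+\kappa_2/x+\kappa_4/x^3+\dots$ gives the trace formulas
\begin{equation}
 {\cal A}=-\pi\kappa_2,\qquad
 \int_0^\infty\Delta^2L(\Delta)\,d\Delta=\pi\kappa_4 .
 \label{trace}
\end{equation}

For real $x$ there are no gap edges, and the coefficients follow from a gradient
expansion. Let $g_n=g(E_n)$ and $f_n=(1-g_n^2)^{1/2}$ for all integers $n$, and
define the symmetric tridiagonal matrix
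\begin{equation}
 J_{nn}=1+\frac s2(g_n-g_{n-1}),\qquad J_{n,n+1}=-\frac s2f_n .
\end{equation}
It has the form $J=1+s(G_L-G_R)/2$, where $G_L$ and $-G_R$ collect the
$2\times2$ blocks with even and with odd $n$. These are the quasiclassical Green
functions of the electrodes. They are real symmetric and square to one, so
$J\ge1-s>0$.

Eliminating sites from above produces the pivots
$u_n=J_{nn}-J_{n,n+1}^2/u_{n+1}$. By (\ref{rec}) these are
$u_n=(1-sg_{n-1}+r/X_n)/2$, and $u_{n+1}=Z(E_n)X_n/X_{n+1}$. Elimination from
below gives the primed quantities. Since $u_0+u_0'-J_{00}=(r/2)(1/X+1/X')$,
\begin{equation}
 \det J=\frac{(X+X')\,\Pi\,\Pi'}{X_*(1+X_*^2)},\qquad\mbox{that is,}\qquad
 \Phi(x)=\ln X_*+\int_0^1dE\,\ln\det J .
 \label{det}
\end{equation}
In terms of the scaled energy $\eta=E/x$ and $f=(1+\eta^2)^{-1/2}$, the Weyl
symbol of $J$ is $J_0+sf^3/(2x)+O(x^{-3})$, with $J_0=1-sf\cos k$. It is smooth and
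bounded away from zero, so the Wigner--Kirkwood expansion \cite{wk} applies, with
$1/x$ in place of $\hbar$:
\begin{equation}
 \int_0^1dE\,\ln\det J=x\int_{-\infty}^\infty d\eta\int_{-\pi}^{\pi}\frac{dk}{2\pi}
 \left[\ln J_0+\frac{sf^3}{2xJ_0}-\frac{Df^6}{8x^2J_0^2}
 +\frac{\partial_\eta^2J_0\,\partial_k^2J_0-(\partial_\eta\partial_kJ_0)^2}
 {24x^2J_0^2}+\dots\right].
 \label{weyl}
\end{equation}
The averages of $1/J_0$ and $1/J_0^2$ over $k$ are $1/\Lambda$ and $1/\Lambda^3$,
with $\Lambda=(1-Df^2)^{1/2}$. The second term in (\ref{weyl}) integrates to
${\rm arsinh}(s/r)=-\ln X_*$, and cancels the constant in (\ref{det}). For the
next two terms we use $f\partial_\eta^2f=f^4(2-3f^2)$,
$(\partial_\eta f)^2=f^4(1-f^2)$, and $Df^2\cos^2k=(1-J_0)^2$. The substitution
$f=\cos\psi$ then gives
\begin{align}
 -24\kappa_2&=D\int d\eta\int\frac{dk}{2\pi}\,
 f^4\,\frac{1+2f^2+(1-2f^2)\cos^2k}{J_0^2}\nonumber\\
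 &=\int_{-\pi/2}^{\pi/2}d\psi\left[\frac2{\Lambda^3}
 -\frac{3-2\cos^2\psi}{\Lambda}\right]
 =\frac{4{\bf E}}{R}-6{\bf K}+\frac{4({\bf K}-{\bf E})}{D}.
\end{align}
Together with (\ref{trace}), this proves Eq.~(\ref{main}).

Both limits of the result can be checked independently. For small $D$,
Eq.~(\ref{main}) reads ${\cal A}=(3\pi^2D/64)(1+13D/12+\dots)$. In the tunnel
approximation ${\cal T}=Dgg'$ in the triangle $\Omega$ given by
$\Delta<\min(E,1-E)$, and ${\cal T}=0$ elsewhere. With $E=\Delta\cosh(\alpha+\nu)$
and $1-E=\Delta\cosh(\alpha-\nu)$ one finds the same coefficient,
\begin{equation}
 \int_\Omega dE\,d\Delta\,gg'=\frac1{16}\int_{-\infty}^\infty d\alpha\,d\nu\,
 \frac{\cosh^2\alpha+\cosh^2\nu-1}{\cosh^3\alpha\,\cosh^3\nu}=\frac{3\pi^2}{64}.
 \label{tunnel}
\end{equation}
For $R\to0$, Eq.~(\ref{main}) gives ${\cal A}\simeq\pi/(6R)$. In this limit, with
$R\Delta$ fixed, the crossing is a Landau--Zener transition between the Andreev
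levels, with ${\cal T}=e^{-\pi R\Delta}$ and ${\cal I}=2\Delta e^{-\pi R\Delta}$
\cite{ab}. Indeed $-\int_0^\infty d\Delta\,\ln(1-e^{-\pi R\Delta})=\pi/(6R)$.
At intermediate transparency the corrections are large. For example,
${\cal A}(1/2)=\pi{\bf K}/12\approx0.485$, about twice the tunnel value $0.231$.

We turn to the current, beginning with small $D$. In $\Omega$ the quantity
$W=e^{-y}$ is positive. With $W_*=e^{-\beta}$, Eqs.~(\ref{rec}) and (\ref{prob})
become
\[
 W(E)=W_*\,\frac{g+W_*W(E+1)}{1+W_*\,g\,W(E+1)},\qquad
 {\cal T}=\frac{4p}{(1+p)^2},\qquad p=WW' .
\]
Here $W\le W_*g$, $g(E+1)\le2/\sqrt3$, and $W_*^2=D/4+O(D^2)$. Hence
\[
 p=p_0\,[1+O(Dg+Dg')],\qquad p\le p_0\,[1+O(D)],\qquad p_0=Dgg'/4 .
\]
The fraction of the flux that passes the first rung is at most
$(1-\zeta^2)/(1-q^2)=O(Dg)$, so that $\langle n\rangle=1+O(Dg+Dg')$. In the part
$\Omega_1$ of $\Omega$ where $p_0\le1/2$, it follows that
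\begin{equation}
 \langle n\rangle{\cal T}=4p_0-8p_0^2+O(\epsilon),\qquad
 -\ln P_0\ge4p=4p_0+O(\epsilon),\qquad \epsilon=p_0^3+D^2gg'(g+g').
 \label{local}
\end{equation}
To integrate, put $\xi=E-\Delta$ and $\xi'=1-E-\Delta$, so that
$dE\,d\Delta=d\xi\,d\xi'/2$. We have $g\le\xi^{-1/2}$ in $\Omega$ and $g\le2/D$ in
$\Omega_1$, and likewise for $g'$. These bounds show that the integral of
$\epsilon$ over $\Omega_1$ is $O(D^2\ln D)$. The rest of $\Omega$ lies in the
region $\xi\xi'<D^2$, and there the integrals of $p_0$ and of
$\langle n\rangle{\cal T}$ are $O(D^2\ln D)$ too.

The term $8p_0^2$ produces a double logarithm. It comes from the corner
$\Delta\to1/2$, where both rungs approach the gap edges and
$g^2g'^2=[1+O(\xi+\xi')]/(16\xi\xi')$. Up to terms $O(D^2\ln D)$,
\begin{equation}
 \int_{\Omega_1}dE\,d\Delta\;8p_0^2=\frac{D^2}{64}
 \int_{\xi,\xi'<1,\;\xi\xi'>D^2}\frac{d\xi\,d\xi'}{\xi\xi'}
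 =\frac{D^2}{32}\ln^2D .
 \label{double}
\end{equation}
It remains to control the region outside $\Omega$, which contains all the MAR
resonances. This is done by the exact result (\ref{main}). By (\ref{tunnel}) and
(\ref{local}), the triangle already exhausts ${\cal A}$ up to $O(D^2\ln D)$.
The integral of ${\cal T}\le-\ln P_0$ over the outside is therefore
$O(D^2\ln D)$. The weight $\langle n\rangle$ does not change this estimate. It is
bounded by (\ref{nbound}) below any fixed value of $\Delta$, and above a
sufficiently large one (\ref{decay}) leaves a contribution $O(D^2)$. With
(\ref{tunnel}) and (\ref{double}), this gives the first formula in (\ref{curr}).
The double logarithm shows that the current, unlike the rate, has no power
series in $D$.

For $R\to0$ we integrate the single-channel current
${\cal I}=2\Delta e^{-\pi R\Delta}$ of Ref.~\cite{ab}, which gives
$2/(\pi^2R^2)$. To justify taking the limit under the integral, we estimate
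$\kappa_4$. Each of its terms in (\ref{weyl}) is a product of factors of the
form (derivative of the symbol)$/J_0$, of total weight eight, where a derivative
counts one and a power of $1/x$ in the symbol counts two. Since
$|\nabla J_0|\le{\rm const}\times J_0^{1/2}$, the product is $O(J_0^{-4})$. Near
its minimum $J_0\simeq(R+\eta^2+k^2)/2$, so that $\kappa_4=O(R^{-3})$. By
(\ref{nbound}) and (\ref{trace}), the range $R\Delta>M$ then contributes $O(1/M)$
to $R^2{\cal B}$, uniformly in $R$. On the range $R\Delta<M$ the integrand
$R\,{\cal I}$ is bounded by (\ref{nbound}). This proves the second formula in
(\ref{curr}). The ratio $I/e\Gamma$ thus tends to a constant at low voltage. The
constant is close to one for a tunnel barrier and grows as $12/(\pi^3R)$ for a
nearly ballistic one.

The function ${\cal A}$ also governs the effective action in imaginary time.
To all orders in $D$, the action of one channel is
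$-\frac12{\rm Tr}\ln[1-D(G_L-G_R)^2/4]$ \cite{action}. Consider a uniformly
winding phase, $\varphi=2\omega\tau/\hbar$. The argument of the logarithm is then
the product of $J$ and of $J$ with $s\to-s$, taken at $x=\Delta/\omega$. The
constant term in (\ref{weyl}) is odd in $s$, while $\kappa_0$ and $\kappa_2$ are
even. The action per unit time is therefore
$-(2/h)(\kappa_0\Delta+\kappa_2\omega^2/\Delta+\dots)$. The $\omega^2$ term is a
capacitance renormalization of the type studied in Ref.~\cite{gz}, and for small
$D$ it reduces to the known value $3e^2D/(32\Delta)$ \cite{esa}. The sum over
channels is cut off at $\Delta\sim\omega$ and yields
\begin{equation}
 \frac{{\cal S}}{\tau}={\rm const}+\frac{2\rho}{\pi h}\,{\cal A}(D)\,
 \omega^2\ln\frac{\Delta_0}{\omega}+O(\omega^2).
\end{equation}
For this trajectory the super-ohmic term of Ref.~\cite{boz} keeps its form at all
transparencies, and Eq.~(\ref{main}) gives its exact strength.

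To summarize, the quadratic law for aligned d-wave junctions holds for any
transparency below one. The emission rate is given in closed form by
Eq.~(\ref{main}), which includes MAR of every order. For the current we have
found the leading correction to the tunnel result and the ballistic asymptote.
At intermediate $D$ we have only a convergent integral for ${\cal B}$, and we
have not treated other orientations, finite temperature, or current bias.
The trace formula can also be tested without nodes. For a single s-wave channel
with gap $\Delta$, such as an atomic contact, it becomes the sum rule
$\int_0^\infty\Gamma\,d(eV)/(eV)^3=2{\cal A}(D)/(h\Delta)$.

\end{document}
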